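# The sharp time scale of quantum–classical correspondence for Lindblad dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández, Ranard and Riedel proved that a Lindblad evolution with coupling $\gamma\le1$ agrees with its Fokker–Planck approximation up to an error $O(\epsilon t)$, where $\epsilon=\hbar^{1/2}\gamma^{-3/2}$. We prove the bound $O\big(\epsilon\sqrt{1+t/\log(1/\epsilon)}\,\big)$, directly in trace norm, allowing friction and also position-only decoherence. At fixed coupling this extends the correspondence time from $\hbar^{-1/2}$ to $\hbar^{-1}\log(1/\hbar)$. A time-independent example shows that at fixed coupling the new bound is optimal, including the logarithm.

## 1. Introduction

### 1.1 Setting

Write $z=(x,p)\in\mathbb R^{2d}$, $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$ and $X_a=J\nabla a$. Let $\hat a$ be the Weyl quantization of $a$, with $0<\hbar\le1$. Fix a real Hamiltonian $H$ and finitely many jump functions $L=A+iB$. An unlabelled $\sum$ runs over the jump functions. The Lindblad equation and the corresponding Fokker–Planck equation are

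$$\partial_t\rho=-\frac i\hbar[\hat H,\rho]+\frac\gamma\hbar\sum\Big(\hat L\rho\hat L^*-\frac12\{\hat L^*\hat L,\rho\}\Big),\tag{1}$$

$$\partial_tf=-\nabla\cdot(bf)+\frac{\gamma\hbar}2\nabla\cdot(\Omega\nabla f),\tag{2}$$

where $b=X_H+\gamma\sum(BX_A-AX_B)$ and $\Omega=\sum(X_AX_A^\top+X_BX_B^\top)$.

We identify $f$ with the operator $(2\pi\hbar)^d\hat f$, whose Wigner function is $f$, and write $\|f\|_{\rm tr}$ for its trace norm. Let $\Lambda_t$ and $P_t$ be the semigroups of (1) and (2), both acting on Wigner functions. Put

$$\epsilon=\hbar^{1/2}\gamma^{-3/2},\qquad\gamma_0=\min(\gamma,1).$$

We make three assumptions.

**(A)** $H$ and the $L$ are smooth. The functions $\partial^\beta L$ are bounded for $|\beta|\ge1$. The functions $\partial^\beta H$ and $\operatorname{Im}\sum L\,\partial^\beta\bar L$ are bounded for $|\beta|\ge2$.

**(B)** One of the following holds.

- **(B1)** $\Omega\ge cI$ for some $c>0$.
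- **(B2)** $H=|p|^2/2+V(x)$, the $L$ are linear functions of $x$, and $\operatorname{Re}\sum\nabla_xL\,\nabla_x\bar L^\top>0$.

**(C)** Either $0<\gamma\le1$, or all the $L$ are real and $1\le\gamma\le\hbar^{\nu-1}$ for a fixed $\nu>0$.

The last condition in (A) is automatic for real, affine or bounded $L$, and it follows from the hypotheses of [GZ]. In [HRR] the analogous condition is stated only for $3\le|\beta|\le2d+4$. The case $|\beta|=2$ says that the friction field has bounded gradient, which the proof in [HRR] also uses.

### 1.2 Previous results

- **Hernández–Ranard–Riedel [HRR]** treat (B1) and mixtures of not too squeezed Gaussian states. They construct an intermediate state that is close to the quantum solution in trace norm and to the classical one in $L^1$. The errors are $Ct\hbar^{1/2}\max(\gamma^{-3/2},\gamma)$.
- **Galkowski–Zworski [GZ]** compare the solutions directly in Hilbert–Schmidt norm. For $\gamma\le1$ the error is $C\epsilon t$, with an exponentially growing factor when there is friction.
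- **Li [Li]** compares them directly in trace norm, for (B1), real $L$ and $1\le\gamma\le\hbar^{-1}$. For $t>1$ the error is $C(\hbar^{1/2}+\hbar\gamma+\epsilon t)$.
- **Smith [Sm]** treats (B2). He obtains $Ct\hbar^{1/2}$ in trace norm for fixed $\gamma$, and Hilbert–Schmidt bounds for weak coupling.
- **Hernández–Ranard–Riedel [HRR2]** show that the threshold $\gamma\sim\hbar^{1/3}$, that is $\epsilon\sim1$, cannot be lowered by more than a logarithm.

All these upper bounds grow at least linearly in $t$, and none goes beyond $t\sim1/\epsilon$.

### 1.3 New results

For a positive definite matrix $\sigma$ let

$$\|f\|_{\sigma,k}=\sum_{|\beta|\le k}\|(\sigma^{1/2}\nabla)^\beta f\|_{L^1}.$$

Let $\mathrm{Sp}_+$ denote the positive definite symplectic matrices.

**Theorem 1.** *Assume (A), (B), (C). There are $k,c,C>0$, depending only on $d$, the number of jump functions and the constants in the assumptions, with the following property. Suppose $\epsilon\le c$. Let $M\in\mathrm{Sp}_+$ satisfy $M\ge\gamma_0I$, and let $f$ be real with $\|f\|_{\hbar M,k}<\infty$. Then for $1\le t\le c\,\epsilon^{-2}\log(1/\epsilon)$,*

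$$\|\Lambda_tf-P_tf\|_{\rm tr}\le C\,\epsilon\,\sqrt{1+\frac t{\log(1/\epsilon)}}\;\|f\|_{\hbar M,k}.\tag{3}$$

*If $\gamma\le1$ and $0\le t\le1$, the left side is at most $C\epsilon t\|f\|_{\hbar M,k}$.*

A Gaussian state with covariance comparable to $\hbar M$ has $\|f\|_{\hbar M,k}=O(1)$. By linearity, the theorem therefore covers the mixtures in [HRR]. With $M=I$ it covers the class $S^{L^1}_{1/2}$ of [Li, Sm]. For complex $L$ and $\gamma\ge1$ under (B1), one can apply it with Hamiltonian $H/\gamma$, coupling $1$ and time $\gamma t$.

Besides the longer time scale, (3) gives a direct trace norm comparison in the whole range $\hbar^{1/3}\ll\gamma\le1$, with friction. This answers the trace norm part of Question 7 in [HRR, §1.5].

**Theorem 2.** *Let $d=2$ and $\gamma=1$. There are $H$ and jump functions, independent of $t$ and $\hbar$ and satisfying (A) and (B1), with the following property. For each small $\hbar$ put $T=\lceil1000\log(1/\hbar)\rceil$. There is a coherent state $f$ such that, for every odd $n\le1/\hbar$ and $t=nT$,*

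$$\|\Lambda_tf-P_tf\|_{\rm tr}\ge c\sqrt{\frac{\hbar t}{\log(1/\hbar)}}.$$

*The discrepancy already appears in the probability of the event $x_1>0$.*

Thus at $\gamma=1$ the worst-case correspondence time has order exactly $\hbar^{-1}\log(1/\hbar)$. We do not claim that (3) is optimal when $\gamma\to0$ or $\gamma\to\infty$.

### 1.4 Method

As in [HRR], we repeatedly decompose an evolved Gaussian into a mixture of Gaussians of bounded squeezing. The new step is to absorb the difference between the two evolutions into the *weights* of the mixture. Over a time window of length $c\log(1/\epsilon)$, the weights change by a factor with mean one and variance $O(\epsilon^2)$. The product of these factors is a martingale, so the errors add in quadrature.

Addition in quadrature is a classical property of likelihood ratios. See [KMW] for diffusion approximations and [DKG] for a related argument in quantum metrology. The expansion in §5 is in the spirit of Hagedorn's wave packets [Ha]. Amplifying a microscopic discrepancy by an instability, and using a clock variable, are ideas that appear in [HRR2].

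## 2. Preliminaries

Constants $c,C$ may change from line to line. Define

$$\delta=\sqrt{\gamma\hbar},\qquad\ell=\max(\delta,\hbar/\delta),\qquad\kappa=\ell^2/\delta.$$

Then

$$\delta\le\ell\le\kappa,\qquad\delta/\ell=\gamma_0,\qquad\hbar\le\ell\delta,\qquad\epsilon=\hbar^2/\delta^3=\kappa\,\big(\hbar/(\ell\delta)\big)^2.\tag{4}$$

If $\gamma\le1$ then $\kappa=\epsilon$. Otherwise $\kappa\le\hbar^{\nu/2}$ and $\epsilon\ge\hbar^2$. In both cases we can fix an integer $N\ge2$ such that

$$\kappa^N\le\epsilon^2\le\kappa^2.\tag{5}$$

In particular $\kappa$ is small when $\epsilon$ is small.

We use three standard facts.

**(F1)** $\Lambda_t$ is a contraction semigroup on self-adjoint trace class operators ([Da]; see [GZ, §1.1] for our symbols). Its generator is given by (1) on finite-rank operators with Schwartz kernel, and hence, by closedness, on all Schwartz Wigner functions.

**(F2)** $P_t$ is a contraction on $L^1$. It is bounded on each $W^{k,1}$, locally uniformly in $t$. Indeed, $P_t$ is the expected push-forward by the flow of $dz=b\,dt+\delta\sum(X_A\circ dW_A+X_B\circ dW_B)$. The coefficients have bounded derivatives of all positive orders. So the derivatives of the flow and its inverse Jacobian have moments bounded uniformly in the starting point [Ku]. We use the Sobolev bound only qualitatively.

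Duhamel's formula holds for both semigroups along $C^1$ curves of Schwartz functions.

**(F3)** With $k_1=2d+1$, we have $\|f\|_{\rm tr}\le C\|f\|_{\hbar M,k_1}$ for every $M\in\mathrm{Sp}_+$. For $M=I$ see [DS, Ch. 9] or [Li, Lemma 2.1]. The general case follows by metaplectic covariance.

We also note that

$$\sigma_1\le R^2\sigma_2,\ R\ge1\quad\Longrightarrow\quad\|f\|_{\sigma_1,k}\le C_kR^k\|f\|_{\sigma_2,k}.\tag{6}$$

Let $\tau_{\alpha,\sigma}$ be the Gaussian probability density with mean $\alpha$ and covariance $\sigma$.

**Lemma 3.** *If $k\ge1$ and $\|f\|_{\sigma,k}<\infty$, then*

$$f=\sum_{i\ge0}\int\tau_{\alpha,4^{-i}\sigma}\,\phi_i(\alpha)\,d\alpha,\qquad\|\phi_i\|_{L^1}\le C_k2^{-ik}\|f\|_{\sigma,k}.$$

*Proof.* A linear change of variables reduces to $\sigma=I$. Take an even dyadic partition of unity $1=\sum_{i\ge0}\psi_i(\xi)$, with $\psi_i=\psi(2^{-i}\cdot)$ for $i\ge1$. With $\mathcal F$ the Fourier transform, put $\mathcal F\phi_i=\psi_i\,e^{4^{-i}|\xi|^2/2}\mathcal Ff$. Since $\psi$ is supported in an annulus, $\psi e^{|\xi|^2/2}=\sum_{|\beta|=k}\xi^\beta\chi_\beta$ with $\chi_\beta\in C_c^\infty$. Young's inequality gives the bounds. ∎

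The Moyal product with parameter $\theta\in\mathbb R$ is

$$a\star_\theta f(z)=(2\pi)^{-2d}\int e^{iz\cdot\xi}\,a\big(z-\tfrac\theta2J\xi\big)\,\mathcal Ff(\xi)\,d\xi.\tag{7}$$

The values $\theta=\hbar$ and $\theta=-\hbar$ give left and right multiplication by $\hat a$.

The *profile* of $f$ relative to $(\alpha,\sigma)$ is $u(y)=(\det\sigma)^{1/2}f(\alpha+\sigma^{1/2}y)$. Put $|f|_k=\max_{|\beta|\le k}\sup_y\langle y\rangle^k|\partial^\beta u(y)|$. Then

$$\|f\|_{\sigma,k}\le C|f|_{k+2d+1},\qquad|\nabla f|_k\le C\|\sigma^{-1/2}\|\,|f|_{k+1}.\tag{8}$$

**Lemma 4.** *Suppose $\partial^\beta a(\alpha)=0$ for $|\beta|<j$, and $|\partial^\beta a(z)|\le C_\beta\langle z-\alpha\rangle$ for $|\beta|\ge j$. Let $r\ge\max(\|\sigma^{1/2}\|,|\theta|\,\|\sigma^{-1/2}\|)$. For every $k$ there is $k'$ such that*

$$|a\star_\theta f|_k\le Cr^j(1+r)^{k'}|f|_{k'}.$$

*Proof.* On profiles, (7) is the operator $u\mapsto(2\pi)^{-2d}\int e^{iy\cdot\xi}\tilde a(y,\xi)\mathcal Fu(\xi)\,d\xi$, where

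$$\tilde a(y,\xi)=a\big(\alpha+\sigma^{1/2}y-\tfrac\theta2J\sigma^{-1/2}\xi\big).$$

Taylor's theorem gives $|\partial^\beta\tilde a|\le C_\beta r^j(1+r)^{|\beta|+1}\langle(y,\xi)\rangle^{j+1}$ for all $\beta$. Differentiate under the integral, and integrate by parts in $\xi$ to obtain decay in $y$. ∎

## 3. Expansion of the generators

For a function $a$ and a vector field $X$ define

$$\mathsf M^\theta(a)f=\tfrac12(a\star_\theta f+a\star_{-\theta}f),\qquad\mathsf D^\theta(X)f=-\tfrac12\nabla\cdot\int_{-1}^1X\star_{s\theta}f\,ds.$$

Both are even in $\theta$, and they preserve real functions when $a$ and $X$ are real. The operator $\mathsf M^\hbar(a)$ represents $\frac12\{\hat a,\cdot\}$. Differentiating (7) in $\theta$ shows that $\mathsf D^\hbar(X_a)$ represents $(i\hbar)^{-1}[\hat a,\cdot]$. Each summand in (1) equals

$$-\tfrac12[\hat A,[\hat A,\rho]]-\tfrac12[\hat B,[\hat B,\rho]]+\tfrac i2\big([\hat B,\{\hat A,\rho\}]-[\hat A,\{\hat B,\rho\}]\big).$$

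Fix a point $\alpha$. The generators of (1) and (2) are therefore the cases $\theta=\hbar$ and $\theta=0$ of

$$\begin{aligned}\mathcal G^\theta={}&\mathsf D^\theta(Y_\alpha)\\&+\gamma\sum\big[\mathsf D^\theta(X_A)\mathsf M^\theta(B-B(\alpha))-\mathsf D^\theta(X_B)\mathsf M^\theta(A-A(\alpha))\big]\\&+\tfrac{\delta^2}2\sum\big[\mathsf D^\theta(X_A)^2+\mathsf D^\theta(X_B)^2\big].\end{aligned}\tag{9}$$

Here $Y_\alpha$ is the Hamiltonian vector field of $H+\gamma\operatorname{Im}\sum L(\alpha)\bar L$. When $\gamma>1$, assumption (C) gives $Y_\alpha=X_H$, and the second line vanishes. Writing $L(\alpha)=L(z)+O(|z-\alpha|)$, we get from (A) that $|\partial^\beta Y_\alpha(z)|\le C_\beta\langle z-\alpha\rangle$ for $|\beta|\ge1$. In particular the Jacobian of $b$,

$$F(\alpha)=(\nabla Y_\alpha)(\alpha)+\gamma\sum(X_A\nabla B^\top-X_B\nabla A^\top)(\alpha),\tag{10}$$

is uniformly bounded.

Expand each function in (9) into homogeneous Taylor polynomials in $w=z-\alpha$. In the first two lines, define the *order* of a term to be its total Taylor degree minus one. In the third line, define it to be the total Taylor degree. Let $\mathcal G_0$ collect the terms of order at most $0$. For $j\ge1$ let $\mathcal G^\theta_j$ collect those of order $j$, and put

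$$\mathcal R_j^\theta=\mathcal G^\theta-\mathcal G_0-\sum_{1\le i<j}\mathcal G_i^\theta.$$

Only Taylor polynomials of degree at least two produce dependence on $\theta$. Hence, for both values of $\theta$,

$$\mathcal G_0f=-\nabla\cdot\big((b(\alpha)+F(\alpha)w)f\big)+\tfrac{\delta^2}2\nabla\cdot(\Omega(\alpha)\nabla f).$$

A *word* is a product of components of $w/\ell$ and $\delta\nabla$. The following statements hold for $1\le j\le N+1$, uniformly in $\alpha$.

**(G1)** $\mathcal G_j^\theta$ is a combination of words of length at most $j+2$ with coefficients $O(\kappa^j)$. For $\mathcal G_j^\hbar-\mathcal G_j^0$ the coefficients are $O(\epsilon\kappa^{j-1})$.

Indeed, by (7) a homogeneous polynomial acts as a homogeneous polynomial of the same degree in $(w,\theta\nabla)$. Since $\hbar\le\ell\delta$, the coefficients are $O(\ell^{j+1}/\delta+\ell^j)=O(\kappa^j)$. Every term of the difference contains at least two factors $\hbar\nabla$. By (4), these gain a factor $\epsilon/\kappa$.

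**(G2)** $\mathcal G_1^\hbar-\mathcal G_1^0=\hbar^2\mathsf T_\alpha(\nabla)$, where $\mathsf T_\alpha$ is a homogeneous cubic polynomial with bounded coefficients independent of $z$.

Indeed, the only $\theta$-dependent terms of order one come from the quadratic part of $Y_\alpha$, or from a constant vector field paired with the quadratic part of $A$ or $B$.

**(G3)** $\mathcal G_j^\theta$ and $\mathcal R_j^\theta$ are finite sums of terms of the forms in (9), built from functions satisfying the hypotheses of Lemma 4. The total order of vanishing is at least $j+1$ in the first two lines and at least $j$ in the third. Under (B2) the third line contributes only to $\mathcal G_0$.

To see this, write each function as its Taylor polynomial of degree $j$ plus a remainder, and multiply out.

## 4. An invariant family of Gaussians

Let $\alpha_t$ solve $\dot\alpha_t=b(\alpha_t)$ with $\alpha_0=\alpha$. Let $\Phi(t,s)$ be the fundamental matrix of $\dot v=F(\alpha_t)v$, and put

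$$\Gamma(t,s)=\delta^2\int_s^t\Phi(t,u)\Omega(\alpha_u)\Phi(t,u)^\top du.$$

We have $\|\Phi(t,s)\|\le e^{C|t-s|}$. Set $q=1$ under (B1) and $q=3$ under (B2). Then

$$c\delta^2(t-s)^qI\le\Gamma(t,s)\le C\delta^2(t-s)I\qquad(0\le t-s\le1).\tag{11}$$

Only the lower bound under (B2) needs comment. In that case $F=\begin{pmatrix}0&I\\ *&0\end{pmatrix}$. So the momentum component of $\Phi(t,t-u)^\top v$ is $v_p+uv_x+O(u^2|v|)$. Since $\int_0^a|v_p+uv_x|^2du\ge ca^3|v|^2$ for $a\le1$, the bound holds for small $t-s$. It extends to $t-s\le1$ by shortening the interval of integration.

The propagator $U(t,s)$ of $\mathcal G_0$, expanded about the moving point $\alpha_t$, is explicit. In the variable $w$, it is push-forward by $\Phi=\Phi(t,s)$ followed by convolution with $\tau_{0,\Gamma(t,s)}$. Hence

$$U\nabla=\Phi^\top\nabla\,U,\qquad Uw=\Phi^{-1}\big(w+\Gamma(t,s)\nabla\big)U.\tag{12}$$

Also $U(s,0)\tau_{\alpha,\sigma}=\tau_{\alpha_s,\sigma_s}$, where $\sigma_s=\Phi(s,0)\sigma\Phi(s,0)^\top+\Gamma(s,0)$.

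Put $h=\hbar/8$ and $\lambda=c_1\gamma_0$. By (11) we can fix $0<c_1\le\frac12$ so that $\Gamma(T,0)\ge8\lambda hI$ for all $T\ge1$. For $0<\eta\le1$ define

$$\mathcal M=\{M\in\mathrm{Sp}_+:\lambda I\le M\le\lambda^{-1}I\},\qquad\mathcal X_\eta=\{(\alpha,\eta^2hM):\alpha\in\mathbb R^{2d},\ M\in\mathcal M\}.$$

The Gaussians $\tau_g$ with $g\in\mathcal X_\eta$ are too narrow to be quantum states. We need only the following consequence of (F3) and (6):

$$\|\tau_g\|_{\rm tr}\le C\eta^{-k_1}.\tag{13}$$

**Lemma 5.** *Let $g=(\alpha,\sigma)\in\mathcal X_\eta$. There are matrices $M_s\in\mathcal M$, continuous in $(g,s)$, such that:*

1. *$\sigma_s\ge c\eta^2hM_s$ for all $s\ge0$.*
2. *For $T\ge1$, the matrices $\sigma'=\eta^2hM_T$ and $S=\sigma_T-\sigma'$ satisfy*

$$S\ge\tfrac12\Gamma(T,0)\ge c\delta^2I,\qquad\|S^{1/2}\|+\|\sigma_TS^{-1/2}\|\le Ce^{CT}\ell.$$

*Proof.* Write $\sigma=\eta^2hM$, $\Phi=\Phi(s,0)$ and $\Gamma=\Gamma(s,0)$. By (10),

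$$FJ+JF^\top=2\gamma\sum(X_BX_A^\top-X_AX_B^\top).$$

Consequently $\delta^2\Omega-\frac{i\hbar}2(FJ+JF^\top)=\delta^2\sum X_{\bar L}X_{\bar L}^*\ge0$. Conjugating by $\Phi(s,u)$ and integrating in $u$ gives

$$\Gamma+\tfrac{i\hbar}2(J-\Phi J\Phi^\top)\ge0.$$

Since $M+iJ\ge0$, the matrix $\sigma^\flat=h\Phi M\Phi^\top+\Gamma/4$ satisfies $\sigma^\flat+ihJ\ge0$. By Williamson's theorem, $\sigma^\flat=R\operatorname{diag}(D,D)R^\top$ with $R$ symplectic and $D\ge hI$ diagonal. Thus $\sigma^\flat\ge hM^\flat$, where $M^\flat=RR^\top\in\mathrm{Sp}_+$. The matrix $M^\flat$ is the geometric mean of $\sigma^\flat$ and $J(\sigma^\flat)^{-1}J^\top$, so it depends continuously on $\sigma^\flat$.

Define

$$M_s=\varphi(M^\flat),\qquad\varphi(y)=\frac{y+\lambda}{1+\lambda y}.$$

A positive definite matrix $M'$ is symplectic exactly when $JM'J^\top=M'^{-1}$. Since $\varphi(1/y)=1/\varphi(y)$ and $\lambda\le\varphi\le1/\lambda$, we have $M_s\in\mathcal M$.

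We also have $\sigma^\flat\ge c\lambda hI$, using its first summand for $s\le1$ and its second for $s\ge1$. Hence

$$\sigma_s\ge\eta^2\sigma^\flat\ge c\eta^2h(M^\flat+\lambda I)\ge c\eta^2hM_s.$$

This proves part 1.

For part 2, take $s=T$ and first let $\eta=1$. For $y>0$,

$$\frac1{\varphi(y)}-\frac1{y+2\lambda}-\frac\lambda2=\frac\lambda2+\frac\lambda{(y+\lambda)(y+2\lambda)}-\frac{\lambda^2}{y+\lambda}\ge0.$$

Indeed, the negative term on the right is dominated by the first term when $y\ge\lambda$, and by the second when $y\le\lambda$. Moreover $\sigma_T-\Gamma/2=\sigma^\flat+\Gamma/4\ge h(M^\flat+2\lambda I)$. Therefore

$$\sigma'^{-1}\ge(\sigma_T-\Gamma/2)^{-1}+\frac\lambda{2h}I.$$

This gives $S\ge\Gamma/2$. It also gives

$$\sigma'+\sigma'S^{-1}\sigma'=(\sigma'^{-1}-\sigma_T^{-1})^{-1}\le\frac{2h}\lambda I\le C\ell^2I.$$

For general $\eta$, let $\sigma_1'$ and $S_1$ be the matrices just obtained. Then $\sigma'=\eta^2\sigma_1'$ and $S=\eta^2S_1+(1-\eta^2)\Gamma$. So again $S\ge\Gamma/2$ and $\sigma'S^{-1}\sigma'\le C\ell^2I$. To finish, use $\sigma_TS^{-1}\sigma_T=\sigma'S^{-1}\sigma'+2\sigma'+S$ and $\|\sigma_T\|\le Ce^{CT}\ell^2$. ∎

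The classical semigroup need not contract the trace norm, so we introduce

$$K(t)=\sup\big\{\eta^{k_1}\|P_s\tau_g\|_{\rm tr}:\ 0\le s\le t,\ 0<\eta\le1,\ g\in\mathcal X_\eta\big\}.$$

This is finite by (F2) and (F3), because $\|\tau_g\|_{W^{k_1,1}}\le C(\hbar,\gamma)\eta^{-k_1}$. We will bound it uniformly in §6.

Let $\sigma_s$ be as in Lemma 5 and let $f$ be real. Then

$$\|\Lambda_tf\|_{\rm tr}\le C\eta^{-k_1}\|f\|_{\sigma_s,k_1},\qquad\|P_tf\|_{\rm tr}\le CK(t)\,\eta^{-k_1}\|f\|_{\sigma_s,k_1+1}.\tag{14}$$

The first bound follows from (F1), (F3), (6) and part 1 of Lemma 5. For the second, apply Lemma 3 with covariance $\eta^2hM_s$ and $k=k_1+1$. The $i$-th term is a superposition of Gaussians from $\mathcal X_{2^{-i}\eta}$, and $\sum_i2^{-ik}(2^{-i}\eta)^{-k_1}=2\eta^{-k_1}$.

## 5. One time window

**Proposition 6.** *There are $c_0>0$ and an integer $k_0\ge k_1$ such that the following holds for small $\epsilon$. Let $1\le T\le c_0\log(1/\kappa)$ and $g\in\mathcal X_\eta$. There are a probability measure $\pi_g$ on $\mathcal X_\eta$ and a real function $\omega_g$ on $\mathcal X_\eta$, both measurable in $g$, such that*

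$$\int\omega_g\,d\pi_g=1,\qquad\int\omega_g^2\,d\pi_g\le1+C\epsilon^2,\tag{15}$$

$$\Big\|\Lambda_T\tau_g-\int\omega_g(g')\,\tau_{g'}\,d\pi_g(g')\Big\|_{\rm tr}\le C\eta^{-k_0}\epsilon^2,\tag{16}$$

*and, for all $t\ge0$,*

$$\Big\|P_t\Big(P_T\tau_g-\int\tau_{g'}\,d\pi_g(g')\Big)\Big\|_{\rm tr}\le C\eta^{-k_1}\epsilon^2K(t+T).\tag{17}$$

*Proof.* Finitely many factors $e^{CT}$ occur below, with $C$ independent of $c_0$. We choose $c_0$ so that all of them are at most $\kappa^{-1/2}$.

**Step 1: approximate solutions.** At time $s$, expand the generators about $\alpha_s$ and take profiles relative to $(\alpha_s,\sigma_s)$. For $\theta\in\{0,\hbar\}$ put $u_0^\theta(s)=u_0(s)=\tau_{\alpha_s,\sigma_s}$ and

$$u_j^\theta(t)=\int_0^tU(t,s)\sum_{i=1}^j\mathcal G_i^\theta u_{j-i}^\theta(s)\,ds\qquad(1\le j\le N).$$

All terms in (9) are divergences, so $\int u_j^\theta\,dz=0$ for $j\ge1$. Duhamel's formula gives

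$$e^{T\mathcal G^\theta}\tau_g-\sum_{j=0}^Nu_j^\theta(T)=\int_0^Te^{(T-s)\mathcal G^\theta}\mathcal E^\theta(s)\,ds,\qquad\mathcal E^\theta=\sum_{j=0}^N\mathcal R^\theta_{N+1-j}u_j^\theta.\tag{18}$$

**Step 2: the remainder.** Put $\zeta^2=\eta^2\gamma_0/\gamma\le1$. Then $c\zeta^2\delta^2I\le\sigma\le C\zeta^2\ell^2I$ and $\zeta^2\ell\delta=\eta^2\hbar$. By (11), $\|\sigma_s^{1/2}\|\le r$ and $\|\sigma_s^{-1/2}\|\le\mu$, where

$$\begin{aligned}r&=C\ell(\zeta^2+s)^{1/2},&\mu&=C\delta^{-1}(\zeta^2+s^q)^{-1/2}&&(s\le1),\\r&=Ce^{CT}\ell,&\mu&=C\delta^{-1}&&(1<s\le T).\end{aligned}$$

In both ranges $r\le1$ and $\hbar\mu\le C\eta^{-2}r$.

Apply Lemma 4 with $r$ when $\theta=0$, and with $C\eta^{-2}r$ when $\theta=\hbar$. By (8) and (G3), the operators $\mathcal G_j^0$ and $\mathcal R_j^0$ act on profiles with bound $C(\mu r^{j+1}+\delta^2\mu^2r^j)$. The second summand is absent under (B2). For $s\le1$ we have $\mu r^2\le C\kappa s^{-1/2}$, since $q\le3$. For $s\le1$ and $q=1$ we also have $\delta^2\mu^2r\le C\ell s^{-1/2}$. Thus, for $0<s\le T$,

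$$|\mathcal G_j^0f|_k+|\mathcal R_j^0f|_k\le C_k(1+s^{-1/2})e^{CT}\kappa^j|f|_{k'},\tag{19}$$

uniformly in $\eta$. For $\theta=\hbar$ the same bound holds with an extra factor $\eta^{-C_k}$.

For a polynomial $\Pi$, (12) gives

$$U(t,s)\,\Pi(\sigma_s^{1/2}\nabla)u_0(s)=\Pi\big(\sigma_s^{1/2}\Phi(t,s)^\top\nabla\big)u_0(t).$$

Since $\sigma_t\ge\Phi(t,s)\sigma_s\Phi(t,s)^\top$, we have $\|\sigma_s^{1/2}\Phi(t,s)^\top\sigma_t^{-1/2}\|\le1$. So $U(t,s)$ is uniformly bounded on the finite-dimensional space of profiles $\Pi(\nabla)\tau_{0,I}$ with $\deg\Pi\le3N$. This space contains the profiles of all the $u_j^\theta$.

Induction using (19) gives $|u_j^0(s)|_k\le C_ke^{CT}\kappa^j$. By (5), therefore,

$$\int_0^T|\mathcal E^0(s)|_k\,ds\le C_ke^{CT}\kappa^{N+1}\le C_k\epsilon^2,\qquad\int_0^T|\mathcal E^\hbar(s)|_k\,ds\le C_k\eta^{-C_k}\epsilon^2.$$

By (8) and (14), the right side of (18) satisfies the bound in (16) when $\theta=\hbar$, for a suitable $k_0$. When $\theta=0$, its image under $P_t$ satisfies the bound in (17).

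**Step 3: the corrections as derivatives.** All bounds in this step are uniform in $\eta$. By (G1), (12) and induction, $u_j^\theta(T)$ is a combination of words of length at most $3j$ applied to $u_0(T)$. The coefficients are $O(e^{CT}\kappa^j)$. For $u_j^\hbar-u_j^0$ they are $O(e^{CT}\epsilon\kappa^{j-1})$.

Take $S$ and $\sigma'$ from Lemma 5, and put $\nabla_S=S^{1/2}\nabla$. We have $\delta\nabla=\delta S^{-1/2}\nabla_S$. At time $T$ we also have $wu_0=-\sigma_T\nabla u_0$, so

$$w\,\Pi(\nabla_S)u_0=-\sigma_TS^{-1/2}\nabla_S\Pi(\nabla_S)u_0-S^{1/2}(\nabla\Pi)(\nabla_S)u_0.$$

By Lemma 5, the matrices $\delta S^{-1/2}$, $\sigma_TS^{-1/2}/\ell$ and $S^{1/2}/\ell$ are $O(e^{CT})$. Hence

$$u_j^\theta(T)=\Pi_j^\theta(\nabla_S)u_0(T)$$

for unique real polynomials of degree at most $3j$. For $j\ge1$ they satisfy $\Pi_j^\theta(0)=0$ and, in any coefficient norm,

$$\|\Pi_j^\theta\|\le Ce^{CT}\kappa^j\le C\kappa^{1/2},\qquad\|\Pi_j^\hbar-\Pi_j^0\|\le Ce^{CT}\epsilon\kappa^{j-1}.$$

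For $j\ge2$ the last bound is $O(\epsilon)$. For $j=1$ we must remove the factor $e^{CT}$. This is what yields the logarithm in Theorem 1.

By (G2) and (12),

$$u_1^\hbar(T)-u_1^0(T)=\hbar^2\int_0^T\mathsf T_{\alpha_s}\big(\Phi(T,s)^\top S^{-1/2}\nabla_S\big)u_0(T)\,ds.$$

Put $\chi(s)=\delta\|S^{-1/2}\Phi(T,s)\|_{\rm HS}$. Since $\epsilon=\hbar^2/\delta^3$, we get $\|\Pi_1^\hbar-\Pi_1^0\|\le C\epsilon\int_0^T\chi^3\,ds$. Applying (11) on unit intervals gives

$$2S\ge\Gamma(T,0)\ge c\delta^2\sum_{i=0}^{\lfloor T\rfloor-1}\Phi(T,T-i)\Phi(T,T-i)^\top.$$

Conjugate by $S^{-1/2}$ and take the trace. This gives $\sum_i\chi(T-i)^2\le C$, and hence $\sum_i\chi(T-i)^3\le C$. The function $\chi$ changes by a bounded factor on intervals of length two, so $\int_0^T\chi^3\,ds\le C$. We conclude that

$$\|\Pi_j^\hbar-\Pi_j^0\|\le C\epsilon\qquad(1\le j\le N).$$

**Step 4: the corrections as weights.** Let $G=\tau_{0,I}$ and $g'(\xi)=(\alpha_T+S^{1/2}\xi,\sigma')\in\mathcal X_\eta$. Then $u_0(T)=\int\tau_{g'(\xi)}G(\xi)\,d\xi$. Integration by parts gives

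$$\sum_{j=0}^Nu_j^\theta(T)=\int\tau_{g'(\xi)}\,(1+m^\theta(\xi))\,G(\xi)\,d\xi,\qquad m^\theta=G^{-1}\sum_{j=1}^N\Pi_j^\theta(\nabla)G.\tag{20}$$

The $m^\theta$ are polynomials of degree at most $3N$, with Gaussian mean zero and coefficients $O(\kappa^{1/2})$. The coefficients of $m^\hbar-m^0$ are $O(\epsilon)$.

Let $E=\{|m^0|\le\frac12\}$. Markov's inequality with exponent $4N$ gives $\int_{E^c}G\le C\kappa^{2N}\le C\epsilon^4$. By Cauchy–Schwarz, $\int_{E^c}|1+m^\theta|G\le C\epsilon^2$. Hence $z_\theta=\int_E(1+m^\theta)G=1+O(\epsilon^2)$. Identifying $\xi$ with $g'(\xi)$, define

$$d\pi_g=z_0^{-1}\mathbf 1_E(1+m^0)G\,d\xi,\qquad\omega_g=\mathbf 1_E\,\frac{z_0(1+m^\hbar)}{z_\hbar(1+m^0)}.$$

These are measurable in $g$, because $g'(\xi)$ and $m^\theta$ are continuous in $g$.

We have $\int\omega_g\,d\pi_g=1$. On $E$ we have $|\omega_g-1|\le C(|m^\hbar-m^0|+\epsilon^2)$. This proves (15).

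The measures $\pi_g$ and $\omega_g\pi_g$ differ from those in (20), for $\theta=0$ and $\theta=\hbar$ respectively, by $O(\epsilon^2)$ in total variation. Together with Step 2, (13) and the definition of $K$, this proves (16) and (17). ∎

## 6. Proof of Theorem 1

**Short times.** Let $t\le1$ and $g\in\mathcal X_\eta$. Duhamel's formula gives

$$e^{t\mathcal G^\theta}\tau_g-u_0(t)=\int_0^te^{(t-s)\mathcal G^\theta}\mathcal R_1^\theta u_0(s)\,ds.\tag{21}$$

For $\theta=0$, (14) and (19) yield $K(1)\le C+C\kappa K(1)$. Since $K(1)$ is finite and $\kappa$ is small, $K(1)\le C$.

If $\gamma\le1$, then $\zeta=\eta$ and $\kappa=\epsilon$. In that case $r\le C\ell$ and $\mu\le C/(\eta\delta)$, so the factor $1+s^{-1/2}$ in (19) can be replaced by $\eta^{-2}$. Subtracting the two versions of (21), and enlarging $k_0$ if necessary, gives

$$\|\Lambda_t\tau_g-P_t\tau_g\|_{\rm tr}\le C\eta^{-k_0}\epsilon t.\tag{22}$$

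**Long times.** Put $T_*=c_0\log(1/\kappa)$. By (5), $T_*$ is comparable to $\log(1/\epsilon)$, and we may assume $T_*\ge2$. For $t\ge1$ let $n=\lceil t/T_*\rceil$ and $T=t/n\in[1,T_*]$. By the choice of $c$ in the theorem, we can make $n\epsilon^2$ as small as we wish.

Let $g_0=g,g_1,\dots,g_n$ be the Markov chain on $\mathcal X_\eta$ with transition kernel $\pi$. Telescoping gives

$$P_t\tau_g-\mathbb E\tau_{g_n}=\sum_{i=0}^{n-1}\mathbb E\,P_{(n-1-i)T}\Big(P_T\tau_{g_i}-\int\tau_{g'}\,d\pi_{g_i}\Big).$$

So (17) implies

$$\|P_t\tau_g-\mathbb E\tau_{g_n}\|_{\rm tr}\le C\eta^{-k_1}n\epsilon^2K(t).\tag{23}$$

The same argument applies at every time in $[1,t]$, with no more than $n$ windows. Using (13) and $K(1)\le C$, we get $K(t)\le C+Cn\epsilon^2K(t)$. Since $K(t)$ is finite, $K(t)\le C$.

Now let $Z_0=1$ and $Z_{i+1}=Z_i\,\omega_{g_i}(g_{i+1})$. By (15), $Z_i$ is a martingale with mean one, and $\mathbb EZ_i^2\le(1+C\epsilon^2)^i$. Hence

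$$\mathbb E|Z_i|\le C\quad(i\le n),\qquad\mathbb E|Z_n-1|\le(\mathbb EZ_n^2-1)^{1/2}\le C\epsilon\sqrt n.$$

On the quantum side, telescoping gives

$$\Lambda_t\tau_g-\mathbb E[Z_n\tau_{g_n}]=\sum_{i=0}^{n-1}\Lambda_{(n-1-i)T}\,\mathbb E\Big[Z_i\Big(\Lambda_T\tau_{g_i}-\int\omega_{g_i}(g')\,\tau_{g'}\,d\pi_{g_i}\Big)\Big].$$

By (F1) and (16), this has trace norm at most $C\eta^{-k_0}n\epsilon^2$. Combining this with (13) and (23), we obtain

$$\|\Lambda_t\tau_g-P_t\tau_g\|_{\rm tr}\le C\eta^{-k_0}\big(n\epsilon^2+\mathbb E|Z_n-1|\big)\le C\eta^{-k_0}\epsilon\sqrt n.\tag{24}$$

**General data.** The eigenvalues of the matrix $M$ in the theorem come in reciprocal pairs, so $M\in\mathcal M$. Apply Lemma 3 to $f$ with $\sigma=hM$ and $k=k_0+1$. The series converges in $L^1$ and, by (13), in trace norm. Apply (22) or (24) to its $i$-th term with $\eta=2^{-i}$, and sum over $i$. Since $n\le1+Ct/\log(1/\epsilon)$, Theorem 1 follows. ∎

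## 7. Proof of Theorem 2

Notation introduced in this section is local to it. In the example, a particle steps left or right once in each time interval of length $T$. The classical steps are symmetric. The quantum steps have a bias of order $\sqrt\hbar$.

### 7.1 The model

Fix a smooth function $a:\mathbb R\to[-1,1]$, with all derivatives bounded, having the following property. For every integer $T\ge100$ there is a point $y_T$ such that

$$a(y_T+y)=(-1)^{j+1}\quad\text{whenever }|y-jT|\le T/2-1,\quad j\in\mathbb Z\cap[0,e^T].$$

Such a function is obtained by placing these patterns on disjoint intervals and using a fixed transition profile.

Let $H=-p_1+p_2$. The jump functions are $x_1,x_2,p_1,p_2$ and

$$L_\pm=c_\pm(x)e^{\mp ip_1},\qquad c_+=\big(2+\tfrac12a(x_2)\sin x_1\big)^{1/2},\qquad c_-=\big(1-\tfrac12a(x_2)\sin x_1\big)^{1/2}.$$

The $L_\pm$ are bounded with all their derivatives. So (A) and (B1) hold, as do the admissibility hypotheses of the main theorem of [HRR]. Let $f$ be the coherent state centred at $x=(0,y_T)$, $p=0$.

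**Classical evolution.** The position components of $b$ are $(a(x_2)\sin x_1,1)$. The position block of $\Omega$ is $\operatorname{diag}(4,1)$, and its mixed block vanishes. So the position marginal of $P_tf$ is the law of the diffusion with generator

$$a(x_2)\sin x_1\,\partial_1+\partial_2+2\hbar\partial_1^2+\tfrac\hbar2\partial_2^2.$$

This generator and the initial law are symmetric under $x_1\mapsto-x_1$. Hence

$$\int_{x_1>0}P_tf\,dz=\tfrac12.\tag{25}$$

**Quantum evolution.** With $e_1=(1,0)$, we have $\hat L_\pm\psi(x)=c_\pm(x\mp\hbar e_1/2)\,\psi(x\mp\hbar e_1)$. The adjoint Lindbladian therefore maps multiplication by $u(x)$ to multiplication by

$$\tfrac\hbar2\Delta u-\partial_1u+\partial_2u+\frac1\hbar\sum_\pm c_\pm^2(x\pm\hbar e_1/2)\,\big(u(x\pm\hbar e_1)-u(x)\big).$$

The position distribution of $\Lambda_tf$ is exactly the law of the Markov process $(X_t,Y_t)$ with this generator. Indeed, without $L_\pm$ the evolution is an explicit average of phase space translations. The $L_\pm$ terms are a bounded perturbation, and the two Dyson series agree term by term.

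The second coordinate is a clock: $Y_t=y_T+t+\beta_t$, where $\beta$ has the law of $(\sqrt\hbar\,W_{t+1/2})_{t\ge0}$ for a Brownian motion $W$. Conditionally on $Y$, the process $X$ is Markov and starts from a centred normal law of variance $\hbar/2$. Writing $\mathsf a(s)=a(Y_s)$, its generator is

$$\begin{aligned}\mathcal A_su=\tfrac\hbar2u''-u'&+\hbar^{-1}\big(2+\tfrac{\mathsf a(s)}2\sin(x+\tfrac\hbar2)\big)\big(u(x+\hbar)-u(x)\big)\\&+\hbar^{-1}\big(1-\tfrac{\mathsf a(s)}2\sin(x-\tfrac\hbar2)\big)\big(u(x-\hbar)-u(x)\big).\end{aligned}$$

Its drift is $\mathsf a(s)\cos(\hbar/2)\sin x$. Taylor's theorem gives

$$\mathcal A_su=\mathsf a\sin x\,u'+2\hbar u''+\tfrac{\hbar^2}6u'''+O\Big(\hbar^2\big(|u'|+|u''|+|xu'''|\big)+\hbar^3\sup_{|x'-x|\le\hbar}|u''''(x')|\Big).\tag{26}$$

### 7.2 One step

**Lemma 7.** *Let $\mathsf a:\mathbb R\to[-1,1]$ be continuous, equal to $-1$ for $s\le-2$ and to $1$ for $s\ge2$. Let $-s_-$ and $s_+$ lie in $[3T/8,5T/8]$. Start the process with generator $\mathcal A_s$ at time $s_-$ from a point with $|X_{s_-}|\le\hbar^{1/3}$. Put $E_\pm=\{|X_{s_+}\mp\pi|\le\hbar^{1/3}\}$. For small $\hbar$, uniformly in these data,*

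$$\mathbb P(E_+\cup E_-)\ge1-C\hbar^2,\qquad\mathbb P(E_+)\le\tfrac12-c\sqrt\hbar.$$

*Proof.* **Arrival near $\pm\pi$.** The martingale part $Z$ of $X$ has jumps of size $\hbar$, and its predictable quadratic variation grows at rate at most $5\hbar$. By Bernstein's inequality for martingales, $\sup_{[s_-,s_+]}|Z|\le\hbar^{2/5}$ with probability at least $1-\hbar^2$.

On this event, $\tilde X=X-Z$ satisfies

$$\frac{d\tilde X}{ds}=\mathsf a\sin\tilde X+O(\hbar^{2/5}).$$

The error is less than $\frac12|\sin\tilde X|$ whenever $\tilde X$ is at distance at least $\frac12\hbar^{1/3}$ from $\pi\mathbb Z$. Hence $|\tilde X_s|\le\hbar^{1/3}$ for $s\le-2$. Gronwall's inequality then gives

$$|X_s|\le C\hbar^{1/3}\qquad(s_-\le s\le2).\tag{27}$$

Let $\varsigma$ be the first time $s\ge2$ with $|X_s|\ge\hbar^{1/3}$. On the same event, $\frac12\hbar^{1/3}\le|\tilde X_\varsigma|\le C\hbar^{1/3}$ if $\varsigma\le s_+$. After $\varsigma$, $\tilde X$ moves towards $\pi$ or $-\pi$ with speed at least $\frac12|\sin\tilde X|$. It comes within $\frac12\hbar^{1/3}$ of that point in time at most $\frac43\log(1/\hbar)+C\le T/8$, and then stays there. It therefore suffices to show that $\mathbb P(\varsigma>2+T/8)\le\hbar^2$.

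Let $V=(12\hbar+x^2)^{-1/2}$. Then

$$xV'+2\hbar V''=V^3(-x^2-2\hbar+6\hbar x^2V^2)\le-V/6.$$

Also $|V^{(j)}|\le C_j\hbar^{-j/2}V$ and $|xV'|\le V$. So (26) gives $\mathcal A_sV\le-V/7$ for $s\ge2$ and $|x|\le\hbar^{1/3}$. On that interval $1\le V\le\hbar^{-1/2}$. Optional stopping yields

$$\mathbb P(\varsigma>2+T/8)\le\hbar^{-1/2}e^{-T/56}\le\hbar^2.$$

**The bias.** Let $\Psi$ be the standard normal distribution function. Put

$$A(s)=\int_0^s\mathsf a=|s|+O(1),\qquad I_j(s)=\int_s^\infty e^{-jA},\qquad\psi(s,y)=\Psi\big(y/\sqrt{4I_2(s)}\big),$$

and define the test function

$$u(s,x)=\Big(\psi+\tfrac{\sqrt\hbar}6I_3\,\partial_y^3\psi\Big)\big(s,\,e^{-A(s)}x/\sqrt\hbar\big).$$

Since $\partial_s\psi=-2e^{-2A}\partial_y^2\psi$ and $I_3'=-e^{-3A}$, we have

$$\Big(\partial_s+\mathsf a\,x\partial_x+2\hbar\partial_x^2+\tfrac{\hbar^2}6\partial_x^3\Big)u=\tfrac\hbar{36}e^{-3A}I_3\,\partial_y^6\psi=O(\hbar).\tag{28}$$

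The last bound uses $I_j(s)\asymp\min(1,e^{-js})$. For the same reason,

$$u=\Psi(v)+\sqrt\hbar\,Q(s)\Psi'''(v),\qquad v=\Theta(s)x/\sqrt\hbar,$$

with positive functions $Q\asymp1$ and $\Theta\asymp\min(1,e^s)$.

Consequently $|\partial_x^ju|\le C\hbar^{-j/2}$ and $|x\partial_x^ju|\le C\hbar^{(1-j)/2}$ for $1\le j\le4$. For $s\ge0$ we also have $|x^3\partial_xu|\le C\hbar$. Using $|\sin x-x|\le C|x|\min(x^2,1)$, we deduce from (26) and (28) that

$$|(\partial_s+\mathcal A_s)u|\le C\hbar+C\,\mathbf 1_{s\le0}\min(x^2,1).$$

Dynkin's formula and (27) give

$$\mathbb E\,u(s_+,X_{s_+})=u(s_-,X_{s_-})+O(T\hbar^{2/3}).$$

At time $s_-$ we have $|v|\le\hbar$. Since $\Psi'''(0)<0$, it follows that $u(s_-,X_{s_-})\le\frac12-c\sqrt\hbar$. At time $s_+$, the bounded function $u$ equals $1+O(\hbar^2)$ on $E_+$ and $O(\hbar^2)$ on $E_-$. So the left side is $\mathbb P(E_+)+O(\hbar^2)$. As $T\hbar^{2/3}=o(\sqrt\hbar)$, the lemma follows. ∎

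### 7.3 Many steps

Let $n\le1/\hbar$ be odd. Call the clock path *good* if

- $|\beta_t|\le T/8$ for $0\le t\le nT$, and
- $|\beta_t-\beta_{jT}|\le1$ for $t\in[jT,(j+1)T]$ and $0\le j<n$.

By the Brownian maximal inequality, the path fails to be good with probability at most $2e^{-T/256}+2ne^{-1/(2\hbar T)}\le\hbar^2$. Condition on a good path.

Suppose $X_{jT}$ is within $\hbar^{1/3}$ of $\pi R_j$, where $R_j$ is an integer with the parity of $j$. For $j=0$ this holds with $R_0=0$, with probability $1-O(\hbar^2)$. On $[jT,(j+1)T]$ use the variables $x-\pi R_j$ and $s=t-(j+\frac12)T+\beta_{jT}$. The coefficient in the generator becomes $(-1)^ja(Y_t)$. It equals $-1$ for $s\le-2$ and $1$ for $s\ge2$, so Lemma 7 applies.

Thus, except with conditional probability $O(\hbar^2)$, the point $X_{(j+1)T}$ is within $\hbar^{1/3}$ of $\pi R_{j+1}$, where $R_{j+1}=R_j\pm1$. The step $+1$ has conditional probability at most $q_*=\frac12-c\sqrt\hbar$. From the first exceptional event onward, declare all steps to be $-1$. Then $R_n$ is stochastically dominated by a sum of $n$ independent steps $\pm1$ with probability $q_*$ of $+1$.

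Let $B_n(q)$ be the probability that such a sum is positive when $+1$ has probability $q$. Since $n$ is odd, $B_n(\frac12)=\frac12$. Since $n\hbar\le1$,

$$B_n'(q)=n\binom{n-1}{(n-1)/2}\big(q(1-q)\big)^{(n-1)/2}\ge c\sqrt n\qquad(q_*\le q\le\tfrac12).$$

Averaging over the clock, we obtain for small $\hbar$

$$\mathbb P(X_{nT}>0)\le B_n(q_*)+Cn\hbar^2\le\tfrac12-c\sqrt{n\hbar}.$$

Compare this with (25). The projection $\mathbf 1_{x_1>0}$ has operator norm one, so

$$\|\Lambda_{nT}f-P_{nT}f\|_{\rm tr}\ge c\sqrt{n\hbar}.$$

Since $n=t/T$, this proves Theorem 2. ∎
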